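\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bool}{\{0,1\}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PCSP}{\mathsf{PCSP}}
\newcommand{\PTF}{\mathsf{PTF}}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\PB}{\mathbf{PB}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\overline{x}}
\newcommand{\y}{\overline{y}}
\DeclareMathOperator{\Pol}{Pol}

\title{An elementary proof of hardness for\\ Unate and Polynomial Threshold PCSPs}
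\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banakh and Michno proved that a Boolean promise constraint satisfaction problem with unate or bounded-degree polynomial threshold polymorphisms is \NP-hard, under the Rich 2-to-1 Conjecture, if every polymorphism has an influential coordinate. We give a short, self-contained proof, for every bias and for the Shapley distribution. Preservation of influence under random 2-to-1 minors follows from a single count over the even endpoints of pivotal edges. A known Cauchy--Schwarz induction, run on an arbitrary set of coordinates, supplies the rest. The proof needs no Fourier expansion, hypercontractivity, anti-concentration or invariance principle.
\end{abstract}

\tableofcontents

\section{Introduction}

In a promise constraint satisfaction problem (PCSP), every constraint has a strong form and a weak form. The task is to tell strongly satisfiable instances from those that are not even weakly satisfiable. The complexity of the problem given by a template $(\A,\B)$ is determined by a set of functions $\Pol(\A,\B)$, its \emph{polymorphisms}~\cite{BBKO21}. A typical hardness proof decodes each polymorphism to a few of its coordinates, in a way that survives identification of variables.

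Over the Boolean domain, one can decode to the coordinates of large \emph{influence}: those whose flip is likely to change the value of the function at a random input. Brakensiek, Guruswami and Sandeep~\cite{BGS23} did this for increasing polymorphisms, reducing from the Rich 2-to-1 Conjecture of Braverman, Khot and Minzer~\cite{BKM21}. Banakh and Michno~\cite{BM26} extended the method to two further classes. A template is \emph{Unate} if each of its polymorphisms is increasing or decreasing in each coordinate. It is \emph{Polynomial Threshold} if its polymorphisms are signs of real polynomials of bounded degree.

\subsection*{Contributions}

We give a simpler proof of their hardness theorem~\cite[Theorem 1.1]{BM26}. The same proof covers their versions for the Shapley distribution $\Phi$.

\begin{theorem}[\cite{BM26}]\label{thm:main}
Let $(\A,\B)$ be a Unate or Polynomial Threshold template. Let $\Omega$ be the $p$-biased distribution $\mu_p$ for some $p\in(0,1)$,\footnote{The statement in~\cite{BM26} reads $p>0$, and its proof takes $p\in(0,1)$. The value $p=1$ has to be excluded: Horn-SAT is tractable, while its polymorphisms are conjunctions, each of which has a coordinate of influence $1$ under $\mu_1$.} or the Shapley distribution $\Phi$. Suppose that for some $\delta>0$,
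\[
   \max_i \Inf^{\Omega}_i[f]\ge\delta \qquad\text{for all } f\in\Pol(\A,\B).
\]
Then the Rich 2-to-1 Conjecture implies that $\PCSP(\A,\B)$ is \NP-hard.
\end{theorem}

The reduction is the standard one, and its soundness rests on two facts. We simplify the proofs of both.

\begin{description}
\item[Influence survives a random pairing of coordinates.]
This holds for functions of small total influence. The difficulty is that a function with paired coordinates sees only inputs of even weight. The proof in~\cite[Appendix A]{BM26} first merges the influential coordinate with its partner. It then bounds the total influence of a derivative of the merged function, and uses that bound to move mass from odd inputs to even ones.

We observe that the difficulty is absent before the merge, because \emph{every edge of the cube has an even endpoint}. Starting from that endpoint proves the statement in one step (Lemma~\ref{lem:preservation}). This recovers the whole Influence Preservation Lemma of~\cite{BM26}, and shows that two of its hypotheses, flatness and consistency, can be dropped.

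\item[Few coordinates are influential.]
One needs sublinear total influence, and a constant bound on the number of influential coordinates. For threshold functions, \cite[Appendix B]{BM26} obtains both from low-degree concentration, which comes from a biased noise sensitivity bound. That bound uses the invariance principle, the Carbery--Wright inequality, hypercontractivity and a critical-index analysis.

Both statements are instances of one: the average influence over \emph{any} large set of coordinates is small (Lemma~\ref{lem:average}). It has a direct proof by induction on the degree, whose base case is the class of unate functions.
\end{description}

\subsection*{Related work}

The induction in Lemma~\ref{lem:average} is due to Harsha, Klivans and Meka~\cite[Theorem 8.2]{HKM09}. They used it to bound the total influence of an $m$-ary degree-$k$ threshold function by $O(m^{1-1/2^k})$ under the uniform distribution. Diakonikolas, Raghavendra, Servedio and Tan~\cite[Theorem 1.2]{DRST09} obtained this bound independently. We only adapt the argument to a biased distribution and a subset of the coordinates. A recent preprint~\cite{OAI26} claims the bound $8k\sqrt m$ for the uniform distribution; we do not use it.

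Pull-back distributions come from~\cite{BKM21}. The two-step analysis of a random pairing, which we avoid, originates in~\cite{BGS23}. From~\cite{BM26} we keep three ideas: comparing the pull-back with the original distribution on even inputs, comparing the measures of adjacent inputs, and using small total influence to make the random partner harmless. The reduction follows~\cite{BBKO21,BGS23}. An earlier hardness result for threshold polymorphisms with influential coordinates is due to Michno~\cite{Mic25}. The tractability results of~\cite{BM26}, based on sharp thresholds, are independent of Theorem~\ref{thm:main} and are not treated here.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} gives the definitions. The two lemmas are proved in Sections~\ref{sec:minors} and~\ref{sec:average}, and Theorem~\ref{thm:main} in Section~\ref{sec:hardness}. Section~\ref{sec:conclusions} closes with a question. Appendix~\ref{app:reasonable}, which is not needed for Theorem~\ref{thm:main}, checks that Lemma~\ref{lem:preservation} applies to every reasonable distribution in the sense of~\cite{BM26}.

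\section{Preliminaries and notation}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. The \emph{weight} $|\x|$ of $\x\in\Bool^m$ is its number of ones, and $\x$ is \emph{even} if its weight is. Flipping the $i$-th entry of $\x$ gives $\x\oplus i$. For $\pi\colon[m]\to[n]$ and $\y\in\Bool^n$, put $\y\circ\pi=(y_{\pi(1)},\dots,y_{\pi(m)})$. The \emph{minor} of $f\colon\Bool^m\to\Bool$ along $\pi$ is $f^\pi(\y)=f(\y\circ\pi)$. The map $\pi$ is \emph{2-to-1} if all its fibres have size two.

\subsection{Promise constraint satisfaction problems}

A Boolean \emph{template} is a pair $(\A,\B)$ of relational structures on $\Bool$, with the same finite signature and with a homomorphism $\A\to\B$. Given a structure $\mathbb X$, the problem $\PCSP(\A,\B)$ is to distinguish $\mathbb X\to\A$ from $\mathbb X\not\to\B$. The set $\Pol(\A,\B)$ consists of all homomorphisms $\A^m\to\B$ with $m\ge1$, where $\A^m$ is the direct power.

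A \emph{2-to-1 game} with parameter $n$ is a bipartite multigraph on $L\cup R$ with a 2-to-1 map $\pi_e\colon[2n]\to[n]$ on each edge $e$. A labeling $\ell$ sends $L$ to $[2n]$ and $R$ to $[n]$. It satisfies $e=(u,w)$ if $\pi_e(\ell(u))=\ell(w)$. The \emph{value} of the game is the largest fraction of edges satisfied by one labeling. The game is \emph{rich} if, for every $u\in L$ and a uniformly random edge $e$ at $u$, the fibres of $\pi_e$ form a uniformly random partition of $[2n]$ into pairs.

\begin{conjecture}[Rich 2-to-1 Conjecture \cite{BKM21}]
For every $\varepsilon\in(0,1)$ there is an $n$ such that, among rich 2-to-1 games with parameter $n$, it is \NP-hard to distinguish value $1$ from value at most $\varepsilon$.
\end{conjecture}

The formulation in~\cite{BGS23,BM26} asks that $\pi_e$ itself be uniform. It implies the one above, so our proof applies to either.

\subsection{Boolean functions and influence}

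For $h\colon\Bool^m\to\mathbb R$, let $D_ih(\x)=h(\x^{\,i\to1})-h(\x^{\,i\to0})$, where $\x^{\,i\to b}$ is $\x$ with its $i$-th entry set to $b$. The function $D_ih$ does not depend on $x_i$. A function $f\colon\Bool^m\to\Bool$ is \emph{unate} if, for each $i$, either $D_if\ge0$ everywhere or $D_if\le0$ everywhere. It belongs to $\PTF_k$ if $f=\mathbf 1[Q>0]$ for a real multilinear polynomial $Q$ of degree at most $k$. Every function in $\PTF_1$ is unate. A template is \emph{Unate} if all its polymorphisms are unate, and \emph{Polynomial Threshold} if they all lie in one class $\PTF_k$.

A \emph{family of distributions} $\Omega$ has one distribution $\Omega_m$ on $\Bool^m$ for each $m$; we omit $m$ when it is clear. The \emph{$p$-biased} and \emph{Shapley} families are
\begin{equation}\label{eq:families}
  \mu_p(\x)=p^{|\x|}(1-p)^{m-|\x|},
  \qquad
  \Phi(\x)=\frac{1}{(m+1)\binom{m}{|\x|}}=\int_0^1\mu_p(\x)\,dp .
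\end{equation}
The last equality is the Beta integral; its use for Shapley values goes back to Owen~\cite{Owe72}.

A coordinate $i$ is \emph{pivotal} for $f$ at $\x$ if $f(\x)\ne f(\x\oplus i)$. Let $s_f(\x)$ be the number of coordinates pivotal at $\x$. The \emph{influence} of $i$ and the \emph{total influence} of $f$ are
\[
  \Inf^\Omega_i[f]=\Pr_{\x\sim\Omega}[f(\x)\ne f(\x\oplus i)]=\E_\Omega|D_if|,
  \qquad
  \I^\Omega[f]=\sum_{i}\Inf_i^\Omega[f]=\E_\Omega[s_f].
\]

\section{Influence and random 2-to-1 minors}\label{sec:minors}

In this section, $\pi\colon[2n]\to[n]$ is a uniformly random 2-to-1 map. The \emph{pull-back} $\PB^\Omega$ is the distribution of $\y\circ\pi$, where $\y\sim\Omega_n$ is independent of $\pi$. We need two properties of $\Omega$.

\begin{definition}[Admissible distributions]
Let $\lambda\in(0,1)$. A tuple $\x\in\Bool^m$ is \emph{$\lambda$-typical} if it has at least $\lambda m$ zeros and at least $\lambda m$ ones, and $\lambda\,\Omega(\x)\le\Omega(\x\oplus j)\le\Omega(\x)/\lambda$ for all $j\in[m]$. The family $\Omega$ is \emph{admissible} if:
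\begin{enumerate}
\item[(A1)] there is $c>0$ such that $\PB^\Omega(\x)\ge c\,\Omega(\x)$ for all $n$ and all even $\x\in\Bool^{2n}$;
\item[(A2)] for every $\varepsilon>0$ there are $\lambda$ and $N$ such that, for all $m\ge N$, the $\lambda$-typical tuples have $\Omega_m$-measure at least $1-\varepsilon$.
\end{enumerate}
\end{definition}

\subsection{Preservation in one step}

\begin{lemma}[Influence preservation]\label{lem:preservation}
For every admissible $\Omega$ and $\delta>0$ there are $N,\gamma,\tau>0$ with the following property. If a Boolean function $f$ of arity $m=2n\ge N$ has $\I^\Omega[f]\le\gamma m$ and $\Inf_i^\Omega[f]\ge\delta$, then
\[
   \Pr_\pi\Big[\Inf^\Omega_{\pi(i)}[f^\pi]\ge\tau\Big]\ge\tau .
\]
\end{lemma}

\begin{proof}
Take $c$ from (A1), and take $\lambda,N$ from (A2) with $\varepsilon=\delta/2$. Put $\gamma=\lambda^3\delta/8$ and $\tau=c\lambda^2\delta/16$.

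Consider the edges $\{\x,\x\oplus i\}$ on which $f$ is not constant and which have a $\lambda$-typical endpoint. They are disjoint, and their union has measure at least $\delta/2$. Each has exactly one even endpoint; let $W$ be the set of these endpoints. The two ends of such an edge have measures within a factor $1/\lambda$ of each other, so
\begin{equation}\label{eq:W}
   \Omega(W)\ge\frac{\lambda\delta}{4}
   \qquad\text{and}\qquad
   \sum_{\x\in W}\Omega(\x)\,s_f(\x\oplus i)\le\frac{\I^\Omega[f]}{\lambda}\le\frac{\gamma m}{\lambda}.
\end{equation}

Draw $\pi$ and $\y\sim\Omega_n$. Let $\x=\y\circ\pi$, and let $j$ be the coordinate that $\pi$ pairs with $i$. Flipping $y_{\pi(i)}$ flips exactly $x_i$ and $x_j$. Hence $\E_\pi\Inf^\Omega_{\pi(i)}[f^\pi]$ is the probability of the event
\[
   \mathcal E=\{f(\x)\ne f(\x\oplus i\oplus j)\}.
\]
Given $\x$, the partner $j$ is uniform among the coordinates $r\ne i$ with $x_r=x_i$. Indeed, composing $\pi$ with the transposition of two such coordinates changes neither $\x$ nor the probability of the pair $(\pi,\y)$.

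Let $\x\in W$. At least $\lambda m$ coordinates $r\in[m]$ have $x_r=x_i$: one of $\x$ and $\x\oplus i$ is typical, and the value $x_i$ occurs more often in $\x$ than in $\x\oplus i$. Discard those that are pivotal at $\x\oplus i$. This removes at most $s_f(\x\oplus i)$ coordinates, among them $i$ itself. Every remaining $r$ satisfies $f(\x\oplus i\oplus r)=f(\x\oplus i)\ne f(\x)$. Since $j$ has at most $m$ possible values,
\[
   \Pr[\mathcal E\mid\x]\ge\lambda-\frac{s_f(\x\oplus i)}{m}.
\]
The tuples in $W$ are even, so (A1) and~\eqref{eq:W} give
\[
   \Pr[\mathcal E]\ge c\sum_{\x\in W}\Omega(\x)\Pr[\mathcal E\mid\x]
   \ge c\Big(\frac{\lambda^2\delta}{4}-\frac{\gamma}{\lambda}\Big)=2\tau .
\]
Finally, a random variable in $[0,1]$ with mean at least $2\tau$ is at least $\tau$ with probability at least $\tau$.
\end{proof}

\subsection{Biased and Shapley distributions are admissible}

\begin{proposition}\label{prop:admissible}
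The families $\mu_p$, for $p\in(0,1)$, and $\Phi$ are admissible.
\end{proposition}

For these families, both $\Omega(\x)$ and $\PB^\Omega(\x)$ depend only on the length and weight of $\x$. So (A1) says that
$\Pr_{\Omega_n}[\,|\y|=t\,]\ge c\Pr_{\Omega_{2n}}[\,|\x|=2t\,]$ for all $0\le t\le n$.

\begin{proof}[Proof for $\mu_p$]
The sequence $b(t)=\binom nt p^t(1-p)^{n-t}$ is unimodal. If $u+u'=2t$, then $t$ lies between $u$ and $u'$, so $\min\{b(u),b(u')\}\le b(t)$. Therefore
\[
  \Pr[\,|\x|=2t\,]=\sum_{u+u'=2t}b(u)b(u')\le b(t)\sum_{u+u'=2t}\big(b(u)+b(u')\big)\le 2b(t),
\]
which is (A1) with $c=1/2$. A flip multiplies the measure of a tuple by $p/(1-p)$ or by its inverse. Thus (A2) holds with $\lambda=\min\{p,1-p\}/2$, by the law of large numbers.
\end{proof}

\begin{proof}[Proof for $\Phi$]
The weight is uniformly distributed and $\frac1{n+1}\ge\frac1{2n+1}$, so (A1) holds with $c=1$. Let $\lambda\in(0,1/2)$, and let $\x\in\Bool^m$ have weight $t\in[\lambda m,(1-\lambda)m]$. A flip multiplies its measure by $\frac{t+1}{m-t}$ or $\frac{m-t+1}{t}$. Both are ratios of two numbers in $[\lambda m,m]$, so $\x$ is $\lambda$-typical. The measure of these tuples tends to $1-2\lambda$ as $m\to\infty$, so (A2) holds with any such $\lambda<\varepsilon/2$.
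\end{proof}

\section{Influences of unate and polynomial threshold functions}\label{sec:average}

To treat both classes together, let $\mathcal F_1$ be the class of unate functions, and let $\mathcal F_k=\PTF_k$ for $k\ge2$. Note that $\PTF_k\subseteq\mathcal F_k$ for every $k\ge1$.

\begin{lemma}[Based on {\cite[Theorem 8.2]{HKM09}}]\label{lem:average}
Let $p\in(0,1)$ and $v=p(1-p)$. For every $f\in\mathcal F_k$ and every non-empty set $S$ of its coordinates,
\[
   \frac1{|S|}\sum_{i\in S}\Inf_i^{\mu_p}[f]\le 2\,(v|S|)^{-1/2^k}.
\]
\end{lemma}

\begin{proof}
All expectations and influences are under $\mu_p$. Fix $S$, write $a(f)$ for the left-hand side, and put $\eta=1/(v|S|)$. We may assume that $\eta\le1$, since $a(f)\le1$.

For each $i\in S$ there is a Boolean function $g_i$, not depending on $x_i$, such that $\sigma_i=2g_i-1$ satisfies
\[
   \sigma_i\,D_if=|D_if| .
\]
If $k=1$, then $f$ is unate and we take $g_i$ constant. If $k\ge2$ and $f=\mathbf 1[Q>0]$, we take $g_i=\mathbf 1[D_iQ>0]\in\PTF_{k-1}$. This works because $D_if$, wherever it is non-zero, has the sign of $D_iQ$.

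Put $z_i=x_i-p$ and $Z=\sum_{i\in S}z_i\sigma_i$. Averaging over $x_i$ first shows that every real function $h$ satisfies
\begin{equation}\label{eq:parts}
   \E[z_ih]=v\,\E[D_ih].
\end{equation}
In particular, $\E[z_i\sigma_i]=0$ and $\E[z_i\sigma_if]=v\,\E[\sigma_iD_if]=v\,\Inf_i[f]$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
   v|S|\,a(f)=\E\big[(f-\tfrac12)Z\big]\le\tfrac12\sqrt{\E[Z^2]} .
\end{equation}
Each diagonal term of $\E[Z^2]$ equals $v$. For $i\ne j$, apply~\eqref{eq:parts} in coordinate $i$ and then in coordinate $j$. As $\sigma_i$ does not depend on $x_i$, nor $\sigma_j$ on $x_j$, we get
\[
   \E[z_iz_j\sigma_i\sigma_j]=v^2\,\E[D_j\sigma_i\cdot D_i\sigma_j]
   \le 2v^2\,\E|D_j\sigma_i|=4v^2\,\Inf_j[g_i].
\]
Hence $\E[Z^2]\le v|S|+4v^2|S|^2\max_{i\in S}a(g_i)$, and~\eqref{eq:cs} yields
\[
   a(f)^2\le\frac\eta4+\max_{i\in S}a(g_i).
\]
If $k=1$, the maximum is $0$ and we are done. If $k\ge2$, induction on $k$ gives $a(f)^2\le\eta/4+2\eta^{1/2^{k-1}}\le4\eta^{1/2^{k-1}}$, as required.
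\end{proof}

\begin{corollary}\label{cor:few}
Let $\Omega$ be $\mu_p$ with $p\in(0,1)$, or $\Phi$. There is $K=K(\Omega)$ such that, for every $f\in\mathcal F_k$ of arity $m$ and every $\tau>0$:
\begin{enumerate}
\item[(i)] $\I^\Omega[f]\le K m^{1-1/2^k}$;
\item[(ii)] at most $(K/\tau)^{2^k}$ coordinates $i$ have $\Inf^\Omega_i[f]\ge\tau$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:average}, the average influence under $\mu_p$ over a non-empty set $S$ is at most $K|S|^{-1/2^k}$, where $K=2/\sqrt{p(1-p)}$. By~\eqref{eq:families}, integrating over $p$ gives the same bound under $\Phi$, with $K=\int_0^1 2\,dp/\sqrt{p(1-p)}<\infty$. For (i), take $S=[m]$. For (ii), take for $S$ the set of coordinates in question; if it is non-empty, then $\tau\le K|S|^{-1/2^k}$.
\end{proof}

\section{Hardness for Unate and Polynomial Threshold PCSPs}\label{sec:hardness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
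Fix $k$ with $\Pol(\A,\B)\subseteq\mathcal F_k$. By Proposition~\ref{prop:admissible}, we can take $N,\gamma,\tau$ from Lemma~\ref{lem:preservation} for $\Omega$ and $\delta$. By Corollary~\ref{cor:few}(i), we may increase $N$ so that every polymorphism of arity $m\ge N$ has total influence at most $\gamma m$. By Corollary~\ref{cor:few}(ii), there is $C\ge1$ such that no polymorphism has more than $C$ coordinates of influence at least $\tau$. Choose $0<\varepsilon<\min\{1/N,\tau/C\}$, and let $n$ be given by the Rich 2-to-1 Conjecture for $\varepsilon$.

From a rich game with parameter $n$ we build a structure $\mathbb X$. Take a copy of $\A^{2n}$ for each $u\in L$ and a copy of $\A^n$ for each $w\in R$. For each edge $e=(u,w)$ and each $\y\in\Bool^n$, identify the element $\y$ of the copy for $w$ with the element $\y\circ\pi_e$ of the copy for $u$. Since $n$ is a constant, this takes polynomial time.

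\medskip\noindent\textbf{Completeness.}
Let $\ell$ satisfy all edges. On the copy for a vertex $u\in L\cup R$, use the projection $\x\mapsto x_{\ell(u)}$, which is a homomorphism to $\A$. These maps respect the identifications, because $(\y\circ\pi_e)_{\ell(u)}=y_{\ell(w)}$ for every edge $e=(u,w)$. Thus $\mathbb X\to\A$.

\medskip\noindent\textbf{Soundness.}
Suppose that $\mathbb X\to\B$. We show that the game has value greater than $\varepsilon$. If $2n<N$, a uniformly random labeling satisfies each edge with probability $1/n>\varepsilon$. So let $2n\ge N$.

Restricting the homomorphism to the copies gives polymorphisms $f_u$, for $u\in L\cup R$, with $f_w=f_u^{\pi_e}$ on every edge $e=(u,w)$. Label each $u\in L$ with a coordinate of influence at least $\delta$ in $f_u$. Label each $w\in R$ with a uniformly random coordinate among those of influence at least $\tau$ in $f_w$, or arbitrarily if there is none.

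Fix $u\in L$. As $\Omega$ is invariant under permutations of coordinates, the number $\Inf^\Omega_{\pi(\ell(u))}[f_u^\pi]$ depends on $\pi$ only through its partition into fibres. By richness and Lemma~\ref{lem:preservation}, for at least a $\tau$-fraction of the edges $e=(u,w)$ at $u$, the coordinate $\pi_e(\ell(u))$ has influence at least $\tau$ in $f_w$. Each such edge is satisfied with probability at least $1/C$. This holds for every $u\in L$, so the expected fraction of satisfied edges is at least $\tau/C>\varepsilon$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Unateness and the threshold representation entered the proof at a single point, the choice of the signs $\sigma_i$ in Lemma~\ref{lem:average}. Richness was used only to apply Lemma~\ref{lem:preservation}. That lemma has no analogue for arbitrary pairings, by the examples in~\cite[Theorem 5.1]{BGS23} and~\cite[Section 3.1]{BM26}. These examples obstruct the decoding, but they do not rule out a different reduction.

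\begin{question}
Does Theorem~\ref{thm:main} follow from the hardness of 2-to-1 games with perfect completeness, without richness?
\end{question}

\appendix

\section{Reasonable distributions are admissible}\label{app:reasonable}

The Influence Preservation Lemma of~\cite{BM26} is the statement of Lemma~\ref{lem:preservation} for \emph{reasonable} families. By definition, such a family $\Omega$ has the following properties, along with two more (flatness and consistency) that we do not need.
\begin{itemize}
\item The measure of a tuple of length $m$ depends only on its weight $t$; call it $\Omega_m(t)$.
\item Condition (A1) holds.
\item For every $\varepsilon>0$ there are $[\alpha,\beta]\subseteq[0,1]$ and $\lambda_0\in(0,1)$ such that, for all large $m$, the weight lies in $[\alpha m,\beta m]$ with probability at least $1-\varepsilon$, and $\Omega_m(t\pm1)/\Omega_m(t)\in(\lambda_0,1/\lambda_0)$ for all $t$ in this range.
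\end{itemize}

\begin{proposition}
Every family with these three properties is admissible.
\end{proposition}

\begin{proof}
We check (A2) for $\varepsilon\in(0,1)$. Take $\alpha,\beta,\lambda_0$ for $\varepsilon/2$, put $\lambda=\varepsilon\lambda_0/16$, and let $m\ge1/\lambda$ be large. A tuple of weight $t\in[\alpha m,\beta m]$ is $\lambda$-typical unless $t<\lambda m$ or $t>(1-\lambda)m$. Let $P(t)=\binom mt\Omega_m(t)$ be the probability of weight $t$. In the first case,
\[
   P(t)\le\frac{t+1}{\lambda_0(m-t)}\,P(t+1)\le\frac{4\lambda}{\lambda_0}\,P(t+1)=\frac\varepsilon4\,P(t+1).
\]
In the second case, symmetrically, $P(t)\le\frac\varepsilon4P(t-1)$. Summing over $t$, we find that the tuples which are not $\lambda$-typical have measure at most $\varepsilon/2+\varepsilon/4+\varepsilon/4=\varepsilon$.
\end{proof}

\end{document}
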